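\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\kt}{\kappa^{(t,s)}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf A Short Proof of the Herman-Kluk Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swart and Rousse proved that the Herman-Kluk propagator and its corrections
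approximate the semiclassical Schr\"odinger propagator in operator norm, to any
order in $\eps$. We give an elementary proof of their theorem, including
time-dependent Hamiltonians, complex widths, uniqueness and the Ehrenfest
timescale. Iterating a single integration by parts yields all corrections and an
exact formula for the error. Plancherel's theorem suffices to bound this error.
\end{abstract}

\section{Introduction}

This paper concerns the Schr\"odinger equation
\begin{equation}\label{eq:TDSE}
i\eps\,\partial_t\psi(t)=H^\eps\psi(t),\qquad
H^\eps=-\frac{\eps^2}{2}\Delta+V(x),\qquad \psi(0)\in L^2(\Rbb^d),
\end{equation}
for small $\eps>0$. Herman and Kluk~\cite{HK}, building on Heller's frozen
Gaussians~\cite{Heller}, proposed to solve it by decomposing the initial state
into Gaussians and moving each of them, with unchanged width, along a classical
trajectory. The result is the Fourier Integral Operator (FIO)
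\begin{equation}\label{eq:FIO}
\Ical^\eps(\kappa^t;u)\psi(x)=\frac1{(2\pi\eps)^{3d/2}}
\int_{\Rbb^{2d}}\int_{\Rbb^d}e^{\frac i\eps\Phi}\,u(t,q,p)\,\psi(y)\;dy\,dq\,dp,
\end{equation}
in which
\begin{itemize}
\item $\kappa^t(q,p)=(X,\Xi)$ is the flow of $\frac12|\xi|^2+V(x)$, with action $S$,
\item $\Phi=S+\Xi\cdot(x-X)-p\cdot(y-q)+\frac i2|x-X|^2+\frac i2|y-q|^2$,
\item $u=\det(X_q-iX_p+i\Xi_q+\Xi_p)^{1/2}$, with the root continuous in $t$ and
equal to $2^{d/2}$ at $t=0$.
\end{itemize}
The basic case of the theorem of Swart and Rousse~\cite{SR} is the following.

\medskip\noindent
\textbf{Theorem. }{\it If $V$ is real and smooth and its derivatives of order at
least two are bounded, then
$$
\sup_{|t|\le T}\left\|e^{-\frac i\eps H^\eps t}-\Ical^\eps(\kappa^t;u)\right\|_{L^2\to L^2}
\le C(T)\,\eps .
$$}

Their full result, Theorem~2 and Corollary~1 of~\cite{SR}, allows time-dependent
Weyl operators with a subprincipal symbol and Gaussians of general complex width.
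It provides corrections to every order, asserts that the flow and the symbols are
unique, and extends the leading order to times $C_T\log\eps^{-1}$. We prove all of
this in Theorem~\ref{theo:main} and Corollary~\ref{coro:ehrenfest}.

The proof in~\cite{SR} expands the Hamiltonian to order $2N$ in creation and
annihilation variables. The monomials are converted into powers of $\eps$ by
repeated integrations by parts, organised as a sum over paths of multi-indices.
The remainder is estimated by the $L^2$ theorem of a separate paper~\cite{RS},
which uses $4d+1$ derivatives of the amplitude, and uniqueness comes from complex
stationary phase. Robert~\cite{Robert} gave a more direct proof. He also expands to
twice the desired order. He then shows by non-stationary phase that the Bargmann
kernel of the remainder decays away from the graph of the flow, applies Schur's
test, and reaches general widths by a deformation of the phase. His theorem also
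covers symbols that are not polynomial in $\xi$, which neither~\cite{SR} nor the
present paper does. An account of the leading order for~\eqref{eq:TDSE} is given
in~\cite[Section~5]{LL}, and a route through thawed Gaussians is taken
in~\cite{FLR}.

Like~\cite{SR} and~\cite{Robert}, we insert the ansatz into the equation and use
Duhamel's formula. The three technical parts of that scheme are replaced as follows.
\begin{enumerate}
\item \emph{The expansion.} Every amplitude $b$ can be replaced exactly by
$b|_{x=X}+\eps Kb$, where $K$ is one explicit operator. Powers of $K$ give the
corrections and the remainder. There is no high-order Taylor expansion, no
combinatorics and no counting of half-integer powers of $\eps$.
\item \emph{The $L^2$ bound.} Each amplitude that occurs is a sum of terms
$c(x-X,X)\,v(q,p)$. The factor containing $x$ does not contain $\Xi$, so
Plancherel's theorem in $\Xi$ applies. No kernel is estimated, and the bound uses
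no derivative of the amplitude.
\item \emph{Uniqueness.} The lower bound that stationary phase provides
in~\cite{SR} is read off from the unitarity of the true propagator.
\end{enumerate}

Several ingredients are not new. Trading a factor $x-X$ for $\eps$ by partial
integration goes back to~\cite{LS,Kay,SR}. Lemma~\ref{lemma:Z} and the trace
computation in Proposition~\ref{prop:defect} have counterparts
in~\cite{SR,Robert}. Division by Hadamard's lemma is a standard way to reduce
amplitudes of pseudodifferential operators. Bounding an FIO by the Cauchy-Schwarz
inequality for two wave packet transforms is done in~\cite{RS} for $x$-independent
symbols. Rousse~\cite{Rousse}, following Hwang~\cite{Hwang}, does it for
$x$-dependent symbols in a related class of operators, at the cost of a number of
derivatives that grows with $d$. The point added here is that the product form in
item~2 is preserved by $K$, so that the easiest case of this argument is all one
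needs. We re-prove these ingredients, and use no result of the papers above.

\subsection*{Outline and notation}

Section~\ref{sec:FIO} introduces the flows and the operators and proves the $L^2$
bound. Section~\ref{sec:defect} computes the defect of the ansatz. The main theorem
is stated and proved in Section~\ref{sec:main}.

Throughout, $0<\eps\le1$, $w=(q,p)\in\Rbb^{2d}$ and
$\langle\eta\rangle^2=1+|\eta|^2$. A dot denotes $\partial_t$. The product
$a\cdot b$ is bilinear on $\Cbb^d$, $A^\dagger$ is the transpose of $A$, and
$\langle\chi,\psi\rangle=\int\overline\chi\psi$. Unlabelled norms of functions and
operators refer to $L^2$. As in~\cite{SR}, subscripts denote transposed Jacobians,
$(F_q)_{jk}=\partial_{q_j}F_k$. The \emph{widths} $\Theta^x,\Theta^y$ are complex
symmetric $d\times d$ matrices with $\Re\Theta^x,\Re\Theta^y\ge\gamma\,\id$ for some
$\gamma>0$. We put
$$
\partial_z=\partial_q-i\Theta^y\partial_p,\qquad (F_z)_{jk}=\partial_{z_j}F_k .
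$$

\section{Hamiltonian flows and Fourier Integral Operators}\label{sec:FIO}

\subsection{Symbols, Hamiltonians and their flows}

A \emph{symbol} is an element of $\Cb$, the space of smooth functions of $w$ that
are bounded together with all their derivatives.

\begin{definition}[Canonical transformation, action]
A \textbf{canonical transformation} is a diffeomorphism $\kappa=(X,\Xi)$ of
$\Rbb^{2d}$ whose Jacobian is symplectic and has entries in $\Cb$. An
\textbf{action} of $\kappa$ is a real function $S$ with
\begin{equation}\label{eq:action}
dS=\Xi\cdot dX-p\cdot dq .
\end{equation}
\end{definition}

These are the transformations of class $\mathcal B$ in~\cite{SR}. They are
Lipschitz and preserve volume. The Hamiltonians are also those of~\cite{SR}.

\begin{definition}[Hamiltonians]\label{defi:H}
Let $h_0,h_1\in C(\Rbb,C^\infty(\Rbb^{2d},\Rbb))$ be polynomial in $\xi$. We assume
that $h_0$ is \textbf{subquadratic} and $h_1$ is \textbf{sublinear}: their
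$(x,\xi)$-derivatives of order $\ge2$ and $\ge1$, respectively, are bounded on
$[-T,T]\times\Rbb^{2d}$ for every $T$. The operator $H^\eps(t)$ is the Weyl
quantisation of $h_0+\eps h_1$.
\end{definition}

A bounded polynomial is constant, so the second derivatives of $h_0$ and the first
derivatives of $h_1$ do not depend on $\xi$. Thus $\partial_\xi h_0$ is affine and
$\partial_\xi h_1$ is constant in $(x,\xi)$. This means that
\begin{equation}\label{eq:h}
h_0=\tfrac12\xi\cdot A\xi+\xi\cdot(Bx+a_0)+V_0(x),\qquad h_1=\xi\cdot a_1+V_1(x),
\end{equation}
where $A=A^\dagger$, $B$, $a_0$, $a_1$, $V_0$, $V_1$ are real and continuous in $t$.
Consequently
\begin{equation}\label{eq:H}
H^\eps(t)=-\tfrac{\eps^2}{2}\nabla\cdot A\nabla-i\eps(Bx+a_0+\eps a_1)\cdot\nabla
-\tfrac{i\eps}2\tr B+V_0+\eps V_1 .
\end{equation}

We recall the classical facts about the flow.

\begin{proposition}\label{prop:flow}
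The flow $\kt=(X,\Xi)$ of $h_0$, with $\kappa^{(s,s)}=\id$, is a canonical
transformation with action $S=\int_s^t(\Xi\cdot\dot X-h_0\circ\kappa)\,d\tau$. For
$|s|,|t|\le T$ its derivatives of order $1,\dots,k$ are bounded by $Ce^{CT}$, where
$C$ depends only on $d$, $k$ and the bounds for the derivatives of $h_0$ of order
$2,\dots,k+1$.
\end{proposition}

\begin{proof}
The Hamiltonian vector field is globally Lipschitz, so $\kt$ is a diffeomorphism.
Hamilton's equations give
$\partial_t(\Xi\cdot dX)=d(\Xi\cdot\dot X-h_0\circ\kappa)$, which integrates
to~\eqref{eq:action}. The exterior derivative of~\eqref{eq:action} says that $\kt$
is symplectic. A derivative of $\kt$ of order $k$ solves the linearised Hamilton
equations with a source that is polynomial in the derivatives of $\kt$ of order
$1,\dots,k-1$ and those of $h_0$ of order $3,\dots,k+1$. The bounds follow from
Gronwall's lemma by induction on $k$.
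\end{proof}

\subsection{Definition of the FIOs and an $L^2$ bound}

Fix a canonical transformation $\kappa$, an action $S$ and widths
$\Theta^x,\Theta^y$. Write $\eta=x-X(w)$. For $\psi$ in the Schwartz space $\Scal$,
set
\begin{align*}
G_w(x)&=(2\pi\eps)^{-3d/4}e^{\frac i\eps\phi},\qquad
\phi=S+\Xi\cdot\eta+\tfrac i2\eta\cdot\Theta^x\eta,\\
W\psi(w)&=(2\pi\eps)^{-3d/4}\int e^{\frac i\eps\phi'}\psi(y)\,dy,\qquad
\phi'=-p\cdot(y-q)+\tfrac i2(y-q)\cdot\Theta^y(y-q).
\end{align*}
Being a partial Fourier transform of a Schwartz function, $W\psi$ is a Schwartz
function of $w$.

\begin{definition}[FIO]
For a continuous, polynomially bounded function $b(\eta,w)$ and $\psi\in\Scal$, let
$$
\Ical^\eps(\kappa;b;\Theta^x,\Theta^y)\psi(x)
=\int_{\Rbb^{2d}}b(x-X(w),w)\,G_w(x)\,W\psi(w)\,dw .
$$
We abbreviate this operator by $\Ical(b)$.
\end{definition}

The integral converges absolutely, both pointwise and as an $L^2$-valued integral.
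It is the operator of~\cite{SR} with the $y$-integration carried out first, as
in~\eqref{eq:FIO}.

\begin{definition}[Amplitude]
An \textbf{amplitude} is a finite sum of functions $c(\eta,X(w))\,v(w)$, where $v$
is a symbol and $c$ is smooth with
$|\partial^\alpha_{(\eta,X)}c|\le C_\alpha\langle\eta\rangle^2$ for all $\alpha$.
\end{definition}

Amplitudes remain amplitudes under multiplication by symbols, under $\partial_\eta$
and $\partial_w$, and under the average $b\mapsto\int_0^1b(\sigma\eta,w)\,d\sigma$.
For $\partial_w$ this is the chain rule, because the derivatives of $X$ are symbols.
If $b$ is an amplitude, then $b|_{\eta=0}$ is a symbol.

\begin{proposition}\label{prop:L2}
Let $c$ and $v$ be continuous, with $|c(\eta,X)|\le\langle\eta\rangle^2$ and $v$
polynomially bounded. With a constant $C$ depending only on $d$ and $\gamma$,
\begin{equation}\label{eq:L2}
\|\Ical(cv)\psi\|\le C\|v\,W\psi\|,\qquad\|W\psi\|\le C\|\psi\| .
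\end{equation}
In particular, $\Ical(b)$ is bounded on $L^2$ uniformly in $\eps$ for every
amplitude $b$. For $\kappa=\id$ and $S=0$ we have
$\Ical(1)=\det(\Theta^x+\Theta^y)^{-1/2}\,\id$.
\end{proposition}

\begin{proof}
Suppose that $|k(\eta,q)|\le\langle\eta\rangle^2e^{-\gamma|\eta|^2/2\eps}$, and put
$$
W_k\chi(q,p)=(2\pi\eps)^{-3d/4}\int e^{-\frac i\eps p\cdot(x-q)}\,k(x-q,q)\,\chi(x)\,dx .
$$
Plancherel's theorem in $p$ gives
$$
\|W_k\chi\|^2=(2\pi\eps)^{-d/2}\iint|k(x-q,q)|^2\,|\chi(x)|^2\,dq\,dx\le C^2\|\chi\|^2 .
$$
The choice $k=e^{-\eta\cdot\Theta^y\eta/2\eps}$ proves the second inequality. For
the first, let $k$ be the complex conjugate of
$c(\eta,q)e^{-\eta\cdot\Theta^x\eta/2\eps}$. Since $\kappa$ preserves volume,
$$
|\langle\chi,\Ical(cv)\psi\rangle|\le\int|W_k\chi(\kappa(w))|\,|v(w)W\psi(w)|\,dw
\le C\|\chi\|\,\|v\,W\psi\| .
$$
If $\kappa=\id$ and $S=0$, Fourier inversion in $p$ shows that
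$$
\Ical(1)\psi(x)=\psi(x)\,(2\pi\eps)^{-d/2}\int e^{-\eta\cdot(\Theta^x+\Theta^y)\eta/2\eps}\,d\eta
=\det(\Theta^x+\Theta^y)^{-1/2}\psi(x).
$$
Here the root is the continuous branch on the symmetric matrices with positive
definite real part that is positive on the real ones~\cite[Section~3.4]{Hormander}.
\end{proof}

\section{The defect of the ansatz}\label{sec:defect}

As in~\cite{SR}, the propagator of $H^\eps(t)$ is taken as given. We use only that
it is a strongly continuous unitary family with
$U^\eps(t,\tau)U^\eps(\tau,s)=U^\eps(t,s)$, and that $U^\eps(t,s)\chi$ is
differentiable in $t$ and solves the Schr\"odinger equation for a dense set of
$\chi$. Duhamel's formula then takes the following form.

\begin{lemma}\label{lemma:duhamel}
If $f\in C^1([-T,T],L^2)$ has values in $\Scal$ and $H^\eps f$ is continuous in
$L^2$, then
$$
f(t)-U^\eps(t,s)f(s)=\frac1{i\eps}\int_s^tU^\eps(t,\tau)
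\big(i\eps\partial_\tau-H^\eps(\tau)\big)f(\tau)\,d\tau .
$$
\end{lemma}

\begin{proof}
Differentiate $\langle U^\eps(\tau,t)\chi,f(\tau)\rangle$ in $\tau$, use the
symmetry of $H^\eps(\tau)$, and integrate from $s$ to $t$.
\end{proof}

We will apply this to a single moving Gaussian and superpose afterwards.

\subsection{Statement of the intermediate results}

The matrix
$$
\Zcal=X_z\Theta^x+i\Xi_z
$$
is invertible by Lemma~\ref{lemma:Z} below. For an amplitude $b$ we define
\begin{equation}\label{eq:K}
Kb=(X_z\partial_\eta-\partial_z)\cdot
\left[(\Zcal^\dagger)^{-1}\int_0^1(\partial_\eta b)(\sigma\eta,w)\,d\sigma\right].
\end{equation}
Here $\eta$ and $w$ are independent variables, and the dot denotes a divergence:
$(X_z\partial_\eta-\partial_z)\cdot f
=\sum_{j,k}(X_z)_{jk}\partial_{\eta_k}f_j-\sum_j\partial_{z_j}f_j$.
The operator $K$ does not depend on $\eps$.

\begin{proposition}\label{prop:K}
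If $b$ is an amplitude, then so is $Kb$, and
\begin{equation}\label{eq:reduction}
\Ical(b)=\Ical(b|_{\eta=0})+\eps\,\Ical(Kb).
\end{equation}
\end{proposition}

For the second result, let $\kappa=\kt$ and $S$ be as in
Proposition~\ref{prop:flow}, and let $\Theta=\Theta^x(t)$ be of class $C^1$. With the
coefficients of~\eqref{eq:h}, put
$Q=i\dot\Theta+i\Theta B+iB^\dagger\Theta-\Theta A\Theta$ and
\begin{align*}
r_0&=\int_0^1(1-\sigma)\,\eta\cdot V_0''(X+\sigma\eta)\eta\,d\sigma+\tfrac12\eta\cdot Q\eta,\\
r_1&=\int_0^1\eta\cdot\nabla V_1(X+\sigma\eta)\,d\sigma+ia_1\cdot\Theta\eta
-\tfrac i2\tr(B+iA\Theta),
\end{align*}
where $V_0''$ is the Hessian. These are functions of $(\eta,X)$ alone, and they are
amplitudes by Definition~\ref{defi:H}. For a symbol $u$ we set
\begin{equation}\label{eq:L}
Ru=K(r_0u)+r_1u,\qquad L_ju=(K^jRu)|_{\eta=0}\quad(j\ge0).
\end{equation}
The $L_j$ are linear differential operators in $w$ with coefficients in $\Cb$.

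\begin{proposition}\label{prop:defect}
We have
\begin{equation}\label{eq:defect}
(i\eps\partial_t-H^\eps)G_w=-(r_0+\eps r_1+\eps\,h_1\circ\kappa)\,G_w .
\end{equation}
For every symbol $u$ and every $m\ge0$,
\begin{equation}\label{eq:expansion}
\Ical\big((r_0+\eps r_1)u\big)
=\sum_{j=0}^m\eps^{j+1}\Ical(L_ju)+\eps^{m+2}\,\Ical(K^{m+1}Ru),
\end{equation}
and $L_0u=\frac i2\tr(\Zcal^{-1}\dot\Zcal)\,u$.
\end{proposition}

\subsection{An auxiliary result}

\begin{lemma}\label{lemma:Z}
The matrix $\Zcal$ is invertible and $\|\Zcal^{-1}\|\le1/(2\gamma)$, so that the
entries of $\Zcal^{-1}$ are symbols. Moreover,
\begin{equation}\label{eq:dz}
\eps\,\partial_z\big(G_w(x)W\psi(w)\big)=\Zcal\eta\;G_w(x)W\psi(w).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\ne e\in\Cbb^d$. The Jacobian of $\kappa$ maps $(e,-i\Theta^ye)$ to
$(\mu,\nu)=(X_z^\dagger e,\Xi_z^\dagger e)$. It is real and symplectic, so
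$\Im(\bar\mu\cdot\nu)=\Im(-i\bar e\cdot\Theta^ye)=-\bar e\cdot(\Re\Theta^y)e$. Since
$\Zcal^\dagger e=\Theta^x\mu+i\nu$,
$$
|\mu|\,|\Zcal^\dagger e|\ge\Re(\bar\mu\cdot\Zcal^\dagger e)
=\bar\mu\cdot(\Re\Theta^x)\mu+\bar e\cdot(\Re\Theta^y)e\ge\gamma(|\mu|^2+|e|^2).
$$
Hence $\mu\ne0$ and $|\Zcal^\dagger e|\ge2\gamma|e|$.

By~\eqref{eq:action}, the differential of the total phase with respect to $w$ is
$$
d(\phi+\phi')=\eta\cdot(d\Xi-i\Theta^xdX)-(y-q)\cdot(dp+i\Theta^ydq).
$$
The vector fields $\partial_{z_j}$ annihilate $dp+i\Theta^ydq$. Therefore
$i\partial_z(\phi+\phi')=\Zcal\eta$, which does not depend on $y$. This
gives~\eqref{eq:dz}.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:K} and~\ref{prop:defect}}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Each operation in~\eqref{eq:K} preserves amplitudes. Let $f$ be the vector in square
brackets in~\eqref{eq:K}. Then $b-b|_{\eta=0}=f\cdot\Zcal\eta$, and
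by~\eqref{eq:dz}
$$
\Ical(b-b|_{\eta=0})\psi(x)=\eps\int f(x-X(w),w)\cdot\partial_z\big(G_w(x)W\psi(w)\big)\,dw .
$$
Integrate by parts. There are no boundary terms, because $G_w(x)W\psi(w)$ is a
Schwartz function of $w$. At fixed $x$, the derivative $\partial_z$ acts on
$f(x-X(w),w)$ as $\partial_z-X_z\partial_\eta$. The result is
$\eps\,\Ical(Kb)\psi(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
Put $\zeta=(\eta,i\Theta\eta)$, so that $(x,\nabla_x\phi)=\kappa+\zeta$. The
operator~\eqref{eq:H} and Hamilton's equations give
\begin{align*}
H^\eps G_w&=\Big[h_0(\kappa+\zeta)+\eps h_1(\kappa+\zeta)-\tfrac{i\eps}2\tr(B+iA\Theta)\Big]G_w,\\
i\eps\partial_tG_w=-\dot\phi\,G_w
&=\Big[h_0(\kappa)+\zeta\cdot\nabla h_0(\kappa)-\tfrac i2\eta\cdot\dot\Theta\eta\Big]G_w .
\end{align*}
Subtracting and inserting~\eqref{eq:h} yields~\eqref{eq:defect}.

As $r_0$ vanishes at $\eta=0$, identity~\eqref{eq:reduction} gives
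$\Ical((r_0+\eps r_1)u)=\eps\,\Ical(Ru)$. Applying it $m+1$ more times
gives~\eqref{eq:expansion}.

It remains to compute $L_0$. We have $r_0=\frac12\eta\cdot M\eta+O(|\eta|^3)$ with
the symmetric matrix $M=V_0''(X)+Q$. For $b=r_0u$, the bracket in~\eqref{eq:K} is
thus $\frac12u\,(\Zcal^\dagger)^{-1}M\eta+O(|\eta|^2)$. Only the term
$X_z\partial_\eta$ contributes at $\eta=0$, and so
\begin{equation}\label{eq:L0}
L_0u=\Big[\tfrac12\tr(\Zcal^{-1}X_zM)-\tfrac i2\tr(B+iA\Theta)\Big]u .
\end{equation}
The linearised Hamilton equations are $\dot X_z=X_zB^\dagger+\Xi_zA$ and
$\dot\Xi_z=-X_zV_0''(X)-\Xi_zB$. Together with $i\Xi_z=\Zcal-X_z\Theta$ they give
$$
\dot\Zcal=X_z\big(\dot\Theta+B^\dagger\Theta-iV_0''(X)\big)-i\Xi_z(B+iA\Theta)
=-iX_zM-\Zcal(B+iA\Theta).
$$
Hence the bracket in~\eqref{eq:L0} equals $\frac i2\tr(\Zcal^{-1}\dot\Zcal)$.
\end{proof}

\section{Uniform approximation of the propagator}\label{sec:main}

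\begin{theorem}[Swart and Rousse]\label{theo:main}
Let $U^\eps(t,s)$ be the propagator of a Hamiltonian as in
Definition~\ref{defi:H}. Let $\Theta^y$ be a constant width and $\Theta^x(t)$ a
width of class $C^1$ on $[-T,T]$. Let $\kt$ be the flow of $h_0$ with its action $S$
from Proposition~\ref{prop:flow}, and let $u_n(t,s,w)$ solve
\begin{gather}
\dot u_n=\Big[\tfrac12\tr(\Zcal^{-1}\dot\Zcal)-i\,h_1\circ\kt\Big]u_n
-i\sum_{j=1}^nL_ju_{n-j},\label{eq:transport}\\
u_0(s,s,w)=\det(\Theta^x(s)+\Theta^y)^{1/2},\qquad u_n(s,s,w)=0\quad(n\ge1).\nonumber
\end{gather}
\begin{enumerate}
\item The $u_n$ are symbols, and for every $N\ge0$
\begin{equation}\label{eq:main}
\sup_{|s|,|t|\le T}\Big\|U^\eps(t,s)-
\Ical^\eps\Big(\kt;\sum_{n=0}^N\eps^nu_n;\Theta^x(t),\Theta^y\Big)\Big\|
\le C_N(T)\,\eps^{N+1}.
\end{equation}
\item These data are unique. Fix $t$ and $s$, and let a canonical transformation
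$\tilde\kappa$, its action $\tilde S$ and symbols $\tilde u_0,\dots,\tilde u_N$ be
independent of $\eps$. If
$\|U^\eps(t,s)-\Ical^\eps(\tilde\kappa;\sum_n\eps^n\tilde u_n;\Theta^x(t),\Theta^y)\|=o(\eps^N)$,
then $\tilde\kappa=\kt$, $\tilde S=S$ and $\tilde u_n=u_n(t,s,\cdot)$ for all
$n\le N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro:ehrenfest}
Suppose in addition that the following hold uniformly for $t\in\Rbb$: $\Theta^x(t)$
is bounded, $\Re\Theta^x(t)\ge\gamma\,\id$, and the derivatives of $h_0$ of order
$2,\dots,4N+6$ and of $h_1$ of order $1,\dots,4N+5$ are bounded. Then
$C_N(T)\le Ce^{\lambda T}$, with $C$ and $\lambda$ independent of $T$. On the
Ehrenfest timescale $T=C_T\log\eps^{-1}$, the error in~\eqref{eq:main} is therefore
at most $C\eps^{N+1-\lambda C_T}$.
\end{corollary}

\begin{remark}\hfill
\begin{enumerate}
\item At $t=s$ we have $\Zcal=\Theta^x(s)+\Theta^y$. Jacobi's formula for the
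derivative of a determinant then gives the Herman-Kluk prefactor
\begin{equation}\label{eq:u0}
u_0=(\det\Zcal)^{1/2}\exp\Big(-i\int_s^th_1(\tau,\kappa^{(\tau,s)})\,d\tau\Big),
\end{equation}
with the root continuous in $t$. This is the leading symbol of~\cite{SR}, since our
$\Zcal$ is $\Theta^y$ times theirs. The recursion for $n\ge1$ is written there with
other operators. By part~2, every recursion that leads to~\eqref{eq:main} produces
the same symbols.
\item Corollary~1 of~\cite{SR} is the case $N=0$, with $4d+7$ derivatives in place
of $6$. It leaves the uniformity in time of $\Theta^x$ and $\nabla h_1$ tacit. Some
such condition is needed. For $d=1$, $\Theta^x=\Theta^y=1$, $h_0=0$ and
$h_1=\dot g(t)x$ with $g(t)=e^{t^2}-1$, one finds $U^\eps(t,0)=e^{-igx}$ but
$\Ical(u_0)=e^{-\eps g^2/4}e^{-igx}$. Ehrenfest estimates of higher order are
already contained in~\cite{Robert}.
\end{enumerate}
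\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main}, part 1]
All bounds below are uniform for $|s|,|t|\le T$. By Proposition~\ref{prop:flow} and
Lemma~\ref{lemma:Z}, the entries of $\Zcal^{\pm1}$ are symbols. Since $h_1$ is real
and sublinear, \eqref{eq:u0} shows that $u_0^{\pm1}$ are symbols. By induction, so
are
\begin{equation}\label{eq:un}
u_n=-iu_0\int_s^tu_0^{-1}\sum_{j=1}^nL_ju_{n-j}\,d\tau\qquad(n\ge1).
\end{equation}

Put $u=\sum_{n=0}^N\eps^nu_n$. By~\eqref{eq:defect},
$$
(i\eps\partial_t-H^\eps)(uG_w)=b\,G_w,\qquad
b=\eps\big(i\dot u-(h_1\circ\kappa)u\big)-(r_0+\eps r_1)u .
$$
In view of the formula for $L_0$, equation~\eqref{eq:transport} says that
$i\dot u_n-(h_1\circ\kappa)u_n=\sum_{j=0}^nL_ju_{n-j}$. Apply~\eqref{eq:expansion}
to each $u_n$ with $m=N-n$. The terms $\eps^{n+j+1}\Ical(L_ju_n)$ with $n+j\le N$
cancel, and what remains is
$$
\Ical(b)=-\eps^{N+2}\,\Ical(\rho_N),\qquad\rho_N=\sum_{n=0}^NK^{N+1-n}Ru_n .
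$$

Now apply Lemma~\ref{lemma:duhamel} to $f=uG_w$, multiply by $W\psi(w)$ and
integrate over $w$. Fubini's theorem applies, because the $L^2$ norms involved grow
at most polynomially in $w$. At $t=s$ we have $\Ical(u)=\id$ by
Proposition~\ref{prop:L2}. Writing $\Ical_\tau$ for the FIO of $\kappa^{(\tau,s)}$
and $\Theta^x(\tau)$, we obtain the exact formula
\begin{equation}\label{eq:error}
\Ical_t(u)\psi-U^\eps(t,s)\psi
=i\eps^{N+1}\int_s^tU^\eps(t,\tau)\,\Ical_\tau(\rho_N)\psi\,d\tau .
\end{equation}
Since $\rho_N$ is an amplitude that does not depend on $\eps$,
Proposition~\ref{prop:L2} gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, part 2]
Write $\kappa=\kt$, $U=U^\eps(t,s)$, and $\tilde\Ical$ for the FIO of
$(\tilde\kappa,\tilde S)$. Fix $w_0=(q_0,p_0)$ and a unit vector $\psi\in\Scal$, and
let
$$
\psi^\eps(y)=\eps^{-d/4}e^{ip_0\cdot y/\eps}\,\psi\big((y-q_0)/\sqrt\eps\big).
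$$
By scaling, $|W\psi^\eps(w)|=\eps^{-d/2}|F((w-w_0)/\sqrt\eps)|$ for a fixed
Schwartz function $F$. Hence~\eqref{eq:L2} shows that
\begin{equation}\label{eq:local}
\|\Ical(v)\psi^\eps\|+\|\tilde\Ical(v)\psi^\eps\|=O(\sqrt\eps)
\qquad\text{whenever }|v(w)|\le C|w-w_0| .
\end{equation}

\emph{The flow.} Both $f=\Ical(u_0)\psi^\eps$ and
$\tilde f=\tilde\Ical(\tilde u_0)\psi^\eps$ are within $o(1)$ of the unit vector
$U\psi^\eps$, so $\langle\tilde f,f\rangle\to1$. The components of
$P=(x,-i\eps\nabla)$ are self-adjoint, and $PG_w=(\kappa+\zeta)G_w$ with
$\zeta=(\eta,i\Theta^x\eta)$. By~\eqref{eq:reduction} and~\eqref{eq:local},
$$
(P-\kappa(w_0))f=\Ical\big((\kappa-\kappa(w_0))u_0\big)\psi^\eps
+\eps\,\Ical\big(K(\zeta u_0)\big)\psi^\eps=O(\sqrt\eps).
$$
In the same way $(P-\tilde\kappa(w_0))\tilde f=O(\sqrt\eps)$. The identity
$\langle P\tilde f,f\rangle=\langle\tilde f,Pf\rangle$ now gives
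$\tilde\kappa(w_0)=\kappa(w_0)$. As $w_0$ is arbitrary, $\tilde\kappa=\kappa$. Thus
$\tilde S=S+\theta$ for a real constant $\theta$, and
$\tilde\Ical=e^{i\theta/\eps}\Ical$.

\emph{The symbols.} For a symbol $v$, apply~\eqref{eq:local} to
$v-\frac{v(w_0)}{u_0(w_0)}u_0$. Together with part~1 this gives
\begin{equation}\label{eq:read}
\Ical(v)\psi^\eps=\frac{v(w_0)}{u_0(w_0)}\,U\psi^\eps+o(1).
\end{equation}
For $v=\tilde u_0$ we conclude that
$e^{i\theta/\eps}\tilde u_0(w_0)/u_0(w_0)\to1$. This forces $\theta=0$ and
$\tilde u_0=u_0$. If $n\le N$ and $\tilde u_k=u_k$ for $k<n$, then subtracting the
two approximations and dividing by $\eps^n$ shows that
$\|\Ical(\tilde u_n-u_n)\|\to0$. By~\eqref{eq:read}, $\tilde u_n=u_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:ehrenfest}]
By part~2 of the theorem, $u_n(t,s,\cdot)$ depends on $\Theta^x$ only through its
value at $t$. We may therefore assume that $\Theta^x$ is constant in time and lies
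in a bounded set.

By~\eqref{eq:K}, \eqref{eq:L} and~\eqref{eq:un}, the amplitude $\rho_N$ is built
from $r_0$, $r_1$, $X_z$, $\Zcal^{-1}$ and $u_0^{\pm1}$ by a fixed number of sums,
products, differentiations, restrictions to $\eta=0$, and integrations in $\sigma$
and $\tau$. Each application of $K$ or $R$ differentiates at most twice. By
induction, $u_n$ involves at most $4n$ differentiations, because
$4(n-j)+2(j+1)\le4n$ for $j\ge1$. So $\rho_N$ involves at most $4N+4$.

Up to that order, the $(\eta,X)$-derivatives of $r_0$ and $r_1$ are bounded by
$C\langle\eta\rangle^2$. The derivatives of $X_z$, $\Zcal^{-1}$ and $u_0^{\pm1}$ are
bounded by $Ce^{CT}$, by Proposition~\ref{prop:flow}, Lemma~\ref{lemma:Z}
and~\eqref{eq:u0}. Hence $\rho_N$ is a sum of a fixed number of terms $cv$ with
$|c|\le\langle\eta\rangle^2$ and $|v|\le C'e^{C'T}$. The constant in~\eqref{eq:L2}
depends only on $d$ and $\gamma$, so~\eqref{eq:error} gives the claim.
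\end{proof}

\begin{thebibliography}{99}

\bibitem{FLR} C.~Fermanian Kammerer, C.~Lasser and D.~Robert, \emph{Asymptotic
initial value representation of the solutions of semi-classical systems presenting
smooth codimension one crossings}, arXiv:2305.17053.

\bibitem{Heller} E.~J.~Heller, \emph{Frozen Gaussians: a very simple semiclassical
approximation}, J. Chem. Phys. \textbf{75} (1981), 2923--2931.

\bibitem{HK} M.~F.~Herman and E.~Kluk, \emph{A semiclassical justification for the
use of non-spreading wavepackets in dynamics calculations}, Chem. Phys. \textbf{91}
(1984), 27--34.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{Hwang} I.~L.~Hwang, \emph{The $L^2$-boundedness of pseudodifferential
operators}, Trans. Amer. Math. Soc. \textbf{302} (1987), 55--76.

\bibitem{Kay} K.~G.~Kay, \emph{The Herman-Kluk approximation: derivation and
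semiclassical corrections}, Chem. Phys. \textbf{322} (2006), 3--12.

\bibitem{LS} A.~Laptev and I.~M.~Sigal, \emph{Global Fourier integral operators and
semiclassical asymptotics}, Rev. Math. Phys. \textbf{12} (2000), 749--766.

\bibitem{LL} C.~Lasser and C.~Lubich, \emph{Computing quantum dynamics in the
semiclassical regime}, Acta Numerica \textbf{29} (2020), 229--401;
arXiv:2002.00624.

\bibitem{Robert} D.~Robert, \emph{On the Herman-Kluk semiclassical approximation},
Rev. Math. Phys. \textbf{22} (2010), 1123--1145; arXiv:0908.0847.

\bibitem{Rousse} V.~Rousse, \emph{Semiclassical simple initial value
representations}, arXiv:0904.0387.

\bibitem{RS} V.~Rousse and T.~Swart, \emph{Global $L^2$-boundedness theorems for
semiclassical Fourier integral operators with complex phase}, arXiv:0710.4200.

\bibitem{SR} T.~Swart and V.~Rousse, \emph{A mathematical justification for the
Herman-Kluk propagator}, Comm. Math. Phys. \textbf{286} (2009), 725--750;
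arXiv:0712.0752. Statement numbers refer to the preprint.

\end{thebibliography}

\end{document}
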